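\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}

\begin{document}

\title{On the currents with a symmetric large deviation function\\ in jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which time-integrated currents of a finite Markov jump process have a large deviation function with the symmetry of the fluctuation theorem. Barato and Chetrite found a necessary condition under the stronger assumption that the whole spectrum of the modified generator is symmetric. We show that their condition can fail without this assumption, and we obtain a necessary and sufficient condition for the large deviation function itself. It implies that, with $N$ states, the cycle increments of a symmetric non-entropic current obey an integer relation with coefficients at most $4N$, a bound which is optimal up to a constant factor. We deduce a converse of the fluctuation theorem: on any 2-connected network, and for all rates outside an algebraic hypersurface, every symmetric current is asymptotically proportional to entropy. Finally, for all 2-connected networks with three cycles, we determine exactly which currents can be symmetric without being entropic.
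\end{abstract}

\section{Introduction}

The long-time fluctuations of a current in a nonequilibrium steady state are described by a large deviation function or, equivalently, by a scaled cumulant generating function \cite{touchette}. These functions can rarely be computed, so general constraints on them are valuable. The best known constraint is the Gallavotti-Cohen-Evans-Morriss (GCEM) symmetry \cite{ecm,gc,kurchan,ls}, which relates the probabilities of opposite values of the entropy production. It holds for every finite irreducible jump process in which each transition can be reversed.

Entropy is not the only current with such a symmetry. Other examples, on special networks and for constrained rates, were found in \cite{bchm}. Barato and Chetrite \cite{bc} then studied general networks by means of Schnakenberg theory \cite{schnakenberg}. They proved that a non-entropic current can have a symmetric characteristic polynomial only if the increment of some fundamental cycle vanishes or equals the increment of another family of disjoint cycles. The large deviation function, however, depends only on the largest root of this polynomial. Whether that root can be symmetric on its own, and whether the condition then survives, was left open in \cite{bc}.

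Here we treat the large deviation function directly. The largest root can indeed be symmetric on its own, with no degeneracy among the increments, and this already happens in the four-state network of \cite{bc}. Our first result (Theorem \ref{t1}) gives the condition that holds in general. A current is symmetric if and only if an associated family of integer-valued currents, taken from a finite list, obeys a joint fluctuation theorem. In particular, symmetric non-entropic currents lie on finitely many explicit hyperplanes.

Two classifications follow. Theorem \ref{t2} finds all symmetric currents of an arbitrary network when the rates avoid an algebraic hypersurface. If the network is 2-connected, only the entropic currents remain. Theorem \ref{t3} allows all rates and concerns the 2-connected networks with three cycles, of any size. It lists exactly the currents that can be symmetric and non-entropic. The answer involves a greatest common divisor of path lengths.

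Apart from \cite{bc}, the closest work is that of Faggionato and Silvestri \cite{fs1,fs2}. They considered one particular current, the position of a walker on a periodic chain of cells glued at single vertices. They proved that it is symmetric for all rates if only one self-avoiding path crosses the cell, and for a set of rates of measure zero otherwise. Theorem \ref{t2} covers every network and all currents at once, including currents whose increments depend on the rates. Conditions under which a given current is entropic were studied in \cite{ag2}, and approximate symmetries in \cite{uhl}. The relations of \cite{pe,rn} hold for non-entropic currents, but compare the process with a second one. We borrow from symbolic dynamics \cite{mt1,mt2} the ideas of treating a Perron eigenvalue as an algebraic function of several exponentials and of isolating the cycles with the largest increment per step.

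Sections \ref{s2} and \ref{s3} fix the notation and collect the facts we need about cycles. The general condition is derived in section \ref{s4} and applied to generic rates in section \ref{s5}. Section \ref{s6} treats networks with three cycles, and section \ref{s7} concludes. The two halves of the arithmetic part of Theorem \ref{t3} are proved in the appendices.

\section{Symmetric currents and modified generator}
\label{s2}

We consider a jump process on a connected graph $G$ with $N$ states and no multiple edges. The rates $w_{x\to x'}$ and $w_{x'\to x}$ are both positive if $(x,x')$ is an edge, and both zero otherwise. The escape rate is $\lambda(x)=\sum_{x'}w_{x\to x'}$. A current $J_T$ is the sum of antisymmetric increments $f(x,x')=-f(x',x)$ over the jumps made up to time $T$. Its scaled cumulant generating function
\begin{equation}
\hat I(z)=\lim_{T\to\infty}\frac1T\ln\langle e^{zJ_T}\rangle
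\end{equation}
is the Perron eigenvalue of the modified generator \cite{ls}
\begin{equation}
\mathcal L(z)_{xx'}=w_{x\to x'}e^{zf(x,x')}\quad(x\neq x'),\qquad \mathcal L(z)_{xx}=-\lambda(x).
\end{equation}
The Perron eigenvalue is the eigenvalue with the largest real part. It is real and simple, it is the only eigenvalue with a nonnegative eigenvector, and it increases with the matrix entries.

The large deviation function $I(j)$ of $J_T/T$ is the Legendre-Fenchel transform of $\hat I$. We call the current \emph{symmetric}, with factor $E\in\R$, if
\begin{equation}
\hat I(z)=\hat I(-E-z)\qquad\text{for all } z,
\label{sym}
\end{equation}
which is equivalent to $I(j)-I(-j)=-Ej$. We say that its \emph{spectrum is symmetric} if $\mathcal L(z)$ and $\mathcal L(-E-z)$ have the same characteristic polynomial for all $z$. This stronger property is the one studied in \cite{bc}.

\section{Network theory and centres of symmetry}
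\label{s3}

A cycle $\cC$ is a closed self-avoiding path with $n(\cC)\ge3$ edges. For an antisymmetric function $\theta$ on the edges, let $\theta(\cC)$ be its sum along $\cC$. Fix a spanning tree, with chords $l=1,\dots,Q$ and fundamental cycles $\cC_l$ \cite{schnakenberg}. Two functions with the same cycle sums differ by a gradient, and we identify both with the vector $(\theta(\cC_l))_l\in\R^Q$. One representative of this vector vanishes on the tree and equals $\theta(\cC_l)$ on the chord $l$.

In this way $f$ gives the vector $K$ of cycle increments, and $\ln(w_{x\to x'}/w_{x'\to x})$ gives the vector $A$ of affinities. We always assume $K\neq0$, since otherwise $J_T$ is bounded. A current is \emph{entropic} if $A$ is a multiple of $K$. Out of equilibrium this means that it is asymptotically proportional to the entropy production. In equilibrium $A=0$, and every current counts as entropic.

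For positive symmetric edge weights $\kappa_{xx'}$ and real numbers $V_x$, define
\begin{equation}
H(\theta)_{xx'}=\kappa_{xx'}e^{\theta(x,x')}\quad(x\ne x'),\qquad H(\theta)_{xx}=V_x,
\end{equation}
and let $\Lambda(\theta)$ be the Perron eigenvalue. Adding a gradient to $\theta$ conjugates $H$ by a diagonal matrix \cite{wva}, so $\Lambda$ is a function on $\R^Q$. It is real analytic in $(\kappa,V,\theta)$, and it is even in $\theta$ because $H(-\theta)=H(\theta)^{T}$. For $\kappa_{xx'}=\sqrt{w_{x\to x'}w_{x'\to x}}$ and $V_x=-\lambda(x)$ we have
\begin{equation}
\hat I(z)=\Lambda(A/2+zK).
\end{equation}

The parameters $\kappa$, $V$ and $A$ may be varied independently. Given any such triple, let $\psi$ be the right Perron vector of $H(A/2)$ and take the Doob transform \cite{ct}
\begin{equation}
w_{x\to x'}=H(A/2)_{xx'}\,\psi_{x'}/\psi_x .
\label{doob}
\end{equation}
These rates depend continuously on the triple. They have weights $\kappa$, affinities $A$ and escape rates $\Lambda(A/2)-V_x$. They therefore reproduce $\Lambda$ up to an additive constant, which affects no symmetry.

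We call a point $h$ of an affine subspace $\mathcal X\subset\R^Q$ a \emph{centre} of $\mathcal X$ if $\Lambda(\theta)=\Lambda(2h-\theta)$ for all $\theta\in\mathcal X$. Putting $z=s-E/2$, relation (\ref{sym}) becomes
\begin{equation}
\Lambda(h+sK)=\Lambda(h-sK)\quad\text{for all }s,\qquad h=\tfrac12(A-EK).
\label{symh}
\end{equation}
Thus a current is symmetric exactly when the line $A/2+\R K$ has a centre.

\begin{lemma}\label{l1}
Fix $\kappa$ and $\mathcal X$. If $h$ is a centre of $\mathcal X$ for the diagonal $V$, and $h'$ is a centre for the diagonal $V'$, then $h=h'$.
\end{lemma}

\begin{proof}
The two eigenvalues differ by at most $\delta=\max_x|V_x-V'_x|$. Composing the two reflections gives $\Lambda(\theta+2(h'-h))\le\Lambda(\theta)+2\delta$ on $\mathcal X$. Hence $\Lambda(h+2k(h'-h))$ grows at most linearly in $k$. On the other hand, let $\kappa(\cC)$ be the product of the weights along $\cC$. Keeping only the off-diagonal entries along one direction of $\cC$ gives
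\begin{equation}
\Lambda(\theta)\ge\min_xV_x+\big(\kappa(\cC)\,e^{|\theta(\cC)|}\big)^{1/n(\cC)} .
\label{growth}
\end{equation}
So $\Lambda$ grows exponentially in every nonzero direction, and $h'=h$.
\end{proof}

In particular, centres are unique. The origin is the centre of any subspace that contains it, which is the GCEM symmetry. It follows that a symmetric current is non-entropic exactly when $h\ne0$ in (\ref{symh}).

We shall also use the cycle expansion of the determinant \cite{ag2,bc,uhl}. After pairing the two orientations of each cycle, it reads
\begin{equation}
\det(y-H(\theta))=\sum_{\mathcal F}g_{\mathcal F}(y)\prod_{\cC\in\mathcal F}\big[-2\kappa(\cC)\cosh\theta(\cC)\big].
\label{det}
\end{equation}
Here $\mathcal F$ runs over the families of disjoint unoriented cycles, including the empty one. The polynomial $g_{\mathcal F}$ is monic and independent of $\theta$, and its degree is the number of states not covered by $\mathcal F$.

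A network is 2-connected if it has at least three states and stays connected when any one state is removed. By a \emph{block} of $G$ we mean a maximal 2-connected subgraph. Every cycle lies in one block. A block can be built from any of its cycles by successively adding ears, which are paths whose two distinct endpoints are their only old states. All intermediate graphs are 2-connected \cite{diestel}.

\begin{lemma}\label{l2}
If $h(\cC)K(\cC)=0$ for every cycle, then on each block either $h$ or $K$ vanishes on all cycles.
\end{lemma}

\begin{proof}
Suppose that a block contains a cycle $\cC$ with $h(\cC)\ne0$ and that $K$ does not vanish on this block. Then $K(\cC)=0$. Build the block from $\cC$, and consider the first ear that creates a cycle with $K\neq0$. Let $x,x'$ be its endpoints and $G'$ the graph to which it is added. Since $K$ vanishes on $G'$, all cycles formed by the ear and a path of $G'$ from $x$ to $x'$ have the same nonzero increment. They all have $h=0$, so $h$ has the same sum along all these paths. By Menger's theorem, $x$ and $x'$ are joined to $\cC$ by two disjoint, possibly trivial, paths in $G'$. Completing them by either arc of $\cC$ gives two paths whose sums differ by $\pm h(\cC)$, a contradiction.
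\end{proof}

We call a current \emph{blockwise entropic} if there is a number $E$ such that, on each block, either $K=0$ or $A=EK$. By (\ref{det}) such a current has a symmetric spectrum. On a 2-connected network, blockwise entropic means entropic.

\section{Necessary and sufficient condition for the symmetry}
\label{s4}

The symmetry of one eigenvalue does not allow us to compare coefficients in (\ref{det}). We use instead a polynomial whose roots are differences of eigenvalues. Call a nonzero vector $\nu\in\mathbb Z^Q$ a \emph{resonance} of $K$ if
\begin{equation}
\sum_l\nu_lK(\cC_l)=0\qquad\text{and}\qquad|\nu_l|\le4N\ \text{ for all } l .
\label{res}
\end{equation}
Let $\cU(K)\subset\R^Q$ be the subspace orthogonal to all resonances of $K$. It contains $K$ and has a basis of integer vectors. For a given network, only finitely many such subspaces occur.

Assume (\ref{symh}), write $\cU=\cU(K)$, and consider
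\begin{equation}
\det\big[t-H(h+\theta)\otimes \mathrm{Id}+\mathrm{Id}\otimes H(h-\theta)\big]=\sum_{k=0}^{N^2}d_k(\theta)\,t^k .
\label{kron}
\end{equation}
One root of this polynomial is the analytic function
\begin{equation}
\delta(\theta)=\Lambda(h+\theta)-\Lambda(h-\theta),
\end{equation}
which vanishes on the line $\R K$.

Choose the representative of $\theta$ supported on the chords. Each of $e^{\theta_l}$ and $e^{-\theta_l}$ then appears in $2N$ entries of the matrix in (\ref{kron}). Hence $d_k$ is a linear combination of functions $e^{\nu\cdot\theta}$ with integer $|\nu_l|\le2N$. If two of these functions agree on $\R K$, their exponents differ by a resonance, so they agree on $\cU$. Distinct exponentials on a line are linearly independent. Therefore a coefficient $d_k$ that vanishes on $\R K$ vanishes on all of $\cU$.

Let $m$ be the smallest index for which $d_m$ is not identically zero on $\cU$. It exists because $d_{N^2}=1$. On $\cU$ we have
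\begin{equation}
\delta^m\,\big(d_m+d_{m+1}\delta+d_{m+2}\delta^2+\cdots\big)=0 .
\end{equation}
Suppose that $\delta$ is not identically zero on $\cU$. By analyticity the second factor then vanishes on $\cU$. On $\R K$ this factor equals $d_m$. So $d_m$ vanishes on $\R K$, and hence on $\cU$, contrary to the choice of $m$. Thus $\delta=0$ on $\cU$, and $h$ is the centre of $h+\cU=A/2+\cU$.

The converse is immediate because $K\in\cU$. If $K$ has no resonance, then $\cU=\R^Q$, whose centre is the origin, and so $h=0$. To state what we have proved, let $\Psi(\theta)=\Lambda(A/2+\theta)$ be the joint scaled cumulant generating function of the chord currents.

\begin{theorem}\label{t1}
For any network and any rates, a current is symmetric with factor $E$ if and only if
\begin{equation}
\Psi(\theta)=\Psi(-EK-\theta)\qquad\text{for all }\theta\in\cU(K).
\label{joint}
\end{equation}
In particular, every symmetric non-entropic current has a resonance (\ref{res}).
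\end{theorem}

We add three remarks. First, the bound in (\ref{res}) has the right order. In section \ref{s6} we find, for every $N\ge4$, a symmetric non-entropic current for which every integer relation has a coefficient of absolute value at least $N-1$.

Second, (\ref{joint}) can be read as time reversal of groups of trajectories. Take an integer basis $e_1,\dots,e_d$ of $\cU(K)$ and write $K=\sum_ic_ie_i$. The joint large deviation function of the currents with increments $e_i$ then satisfies $I(\mathbf j)-I(-\mathbf j)=-E\sum_ic_ij_i$. If trajectories are grouped by the values of these currents, the weight of a group divided by that of the reversed group is $e^{EJ_T}$ on the exponential scale. This supports the picture proposed in \cite{bchm,bc}, although it does not address the part of their conjecture that concerns waiting times.

Third, if the whole spectrum is symmetric, the lengths of the cycles are constrained as well. Suppose that the current is not blockwise entropic. By Lemma \ref{l2} some cycle has $h(\cC)K(\cC)\ne0$. Let $n$ be the smallest length of such a cycle. Subtract the expansions (\ref{det}) at $h+sK$ and at $h-sK$. Families containing no such cycle cancel, and the coefficient of $y^{N-n}$ gives
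\begin{equation}
\sum_{n(\cC)=n}\kappa(\cC)\,\sinh h(\cC)\,\sinh\big(sK(\cC)\big)=0\qquad\text{for all } s.
\end{equation}
At least one term is nonzero, and the functions $\sinh(sk)$ with $k>0$ are linearly independent. This gives the following complement to the condition of \cite{bc}.

\begin{proposition}\label{p1}
If a current has a symmetric spectrum and is not blockwise entropic, then two different cycles have the same length and the same nonzero increment.
\end{proposition}

\section{Generic transition rates}
\label{s5}

We now show that any symmetric current that is not blockwise entropic requires fine tuning of the rates. It is not enough to prove this for each fixed $K$, because there is a continuum of currents and $K$ may be adjusted to the rates. Theorem \ref{t1} reduces the problem to finitely many subspaces.

For each subspace $\cU$ of the form $\cU(K)$, let $\mathcal R_\cU$ be the set of rates for which $A/2+\cU$ has a centre. Take an integer basis $e_i$ of $\cU$. Then $\Psi(\sum_iz_ie_i)$ is the unique eigenvalue with a positive eigenvector of a matrix whose entries are integer Laurent polynomials in the rates and in the positive variables $e^{z_i}$. The existence of a centre is thus a first-order statement about polynomial equations and inequalities. By the Tarski-Seidenberg theorem \cite{bcr}, membership of $\mathcal R_\cU$ is decided by the signs of finitely many nonzero integer polynomials in the rates. Let $\Pi_G$ be the product of these polynomials over all $\cU$. A point of $\mathcal R_\cU$ at which $\Pi_G\ne0$ is an interior point of $\mathcal R_\cU$.

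Take rates with $\Pi_G\neq0$, with parameters $(\kappa,V,A)$, and a symmetric current $K$ with centre $h$. By Theorem \ref{t1}, $h$ is the centre of $A/2+\cU$ for $\cU=\cU(K)$. The rates are interior to $\mathcal R_\cU$. By (\ref{doob}), the same subspace $A/2+\cU$ therefore has a centre for all $(\kappa',V')$ near $(\kappa,V)$. By Lemma \ref{l1} this centre does not depend on $V'$, and we denote it by $h_{\kappa'}$. Since $\Lambda$ is analytic in $V'$, the identity
\begin{equation}
\Lambda(h_{\kappa'}+\theta)=\Lambda(h_{\kappa'}-\theta),\qquad\theta\in\cU,
\label{allV}
\end{equation}
holds for the weights $\kappa'$ and every $V'\in\R^N$.

Next we show that the centre does not depend on $\kappa'$ either. Let $\cC$ be an induced cycle, that is, a cycle with no further edge between its states. Put $V'=0$ on $\cC$ and $V'=-M$ elsewhere, and let $M\to\infty$. The eigenvalue $\Lambda$ decreases and stays nonnegative, and the normalized Perron vector is $O(1/M)$ outside $\cC$. So $\Lambda$ tends to the Perron eigenvalue of the ring $\cC$ alone. By (\ref{det}) the characteristic polynomial of this ring has the form $g(y)-2\kappa'(\cC)\cosh\theta(\cC)$. By (\ref{allV}) the two polynomials at $h_{\kappa'}\pm\theta$ share a root, so the two hyperbolic cosines are equal. Hence
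\begin{equation}
h_{\kappa'}(\cC)\,\theta(\cC)=0\qquad\text{for all }\theta\in\cU .
\label{induced}
\end{equation}
The vector $\theta=h_{\kappa'}-h$ belongs to $\cU$. Subtracting the relations (\ref{induced}) for $\kappa'$ and for $\kappa$ gives $\theta(\cC)^2=0$ on every induced cycle. A cycle that is not induced is a sum of two shorter cycles, so $\theta=0$.

Thus $h_{\kappa'}=h$ near $\kappa$. By analyticity in $\kappa'$, the point $h$ is the centre of $A/2+\cU$ for all positive weights and all diagonals. Now let $\cC$ be any cycle. Put $V'=0$ and $\kappa'=1$ on the edges of $\cC$, and let the other weights tend to zero. Then $\Lambda(\theta)\to2\cosh(\theta(\cC)/n(\cC))$, and (\ref{allV}) with $\theta=K$ gives $h(\cC)K(\cC)=0$. Lemma \ref{l2} completes the proof of the following converse of the fluctuation theorem.

\begin{theorem}\label{t2}
For every network $G$ there is a nonzero polynomial $\Pi_G$ in the rates, with integer coefficients, such that whenever $\Pi_G(w)\ne0$ the symmetric currents are exactly the blockwise entropic ones. If $G$ is 2-connected, they are exactly the entropic ones.
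\end{theorem}

The conclusion holds on an open dense set of rates of full measure, and in particular whenever the rates are algebraically independent over $\mathbb Q$.

It also extends to several currents. Suppose that they span a subspace $\mathcal W\neq0$ and obey a joint fluctuation theorem, which means that $A/2+\mathcal W$ has a centre $h$. By avoiding finitely many proper subspaces we can choose a nonzero $K\in\mathcal W$ with $\mathcal W\subset\cU(K)$. The argument of section \ref{s4} uses only $\Lambda(h+sK)=\Lambda(h-sK)$, so $h$ is the centre of $A/2+\cU(K)$. If $G$ is 2-connected and $\Pi_G\ne0$, the argument above gives $h=0$, that is, $A\in\mathcal W$. A joint symmetry such as that of \cite{ag1} therefore holds only when the entropy is asymptotically a linear combination of the currents.

Exceptional rates exist on every 2-connected network other than a ring. Orient the first cycle and each ear consistently, so that every state has an incoming and an outgoing edge. Let $f=+1$ for jumps along the orientation. Choose the rates so that, from every state, the forward rates add up to $p$ and the backward rates add up to $q$. This is a lumpability condition \cite{ks}. The constant vector is the Perron vector of $\mathcal L(z)$, and
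\begin{equation}
\hat I(z)=p(e^z-1)+q(e^{-z}-1),
\label{poisson}
\end{equation}
which is symmetric with $E=\ln(p/q)$. There are more edges than states, so some state has two outgoing edges, and these lie on a common cycle. Changing the ratio of their forward rates at fixed sum changes the affinity of this cycle without changing $E$ or $K$. We can therefore arrange that $A\ne EK$.

\section{Networks with three cycles}
\label{s6}

A 2-connected network with two chords has three cycles. It consists of two states $u$ and $v$ joined by three paths, with $n_1$, $n_2$ and $n_3$ edges. Let $\theta_i$, $h_i$ and $k_i$ be the sums of $\theta$, $h$ and $f$ along path $i$, from $u$ to $v$. Only their differences matter. We now find all $(k_1,k_2,k_3)$ that are symmetric and non-entropic for some rates.

We first eliminate the interior states. Place $\theta_i$ on the last edge of path $i$. The interior of this path then contributes a Jacobi matrix, that is, a symmetric tridiagonal matrix with positive off-diagonal entries. Its characteristic polynomial $D_i(y)$ has $n_i-1$ simple real zeros, and $D_i=1$ if $n_i=1$. Let
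\begin{equation}
t_i(y)=\alpha_i/D_i(y),
\end{equation}
where $\alpha_i$ is the product of the weights along the path, and let $r_i(\zeta)$ be the residue of $t_i$ at a zero $\zeta$ of $D_i$. The Schur complement of $y-H(\theta)$ on $\{u,v\}$ is
\begin{equation}
\begin{pmatrix}M_u&-\sum_it_ie^{\theta_i}\\[2pt]-\sum_it_ie^{-\theta_i}&M_v\end{pmatrix},
\label{schur}
\end{equation}
with
\begin{equation}
M_u=y-V_u-\sum_{i,\zeta}\frac{\mu_i(\zeta)}{y-\zeta},\qquad
M_v=y-V_v-\sum_{i,\zeta}\frac{r_i(\zeta)^2/\mu_i(\zeta)}{y-\zeta}.
\label{M}
\end{equation}
Indeed, let $\phi$ be the normalized eigenvector of the Jacobi matrix for $\zeta$, and let $\kappa$ and $\kappa'$ be the weights of the first and last edges of the path. Then $\mu_i=(\kappa\phi_1)^2>0$ and $r_i=\kappa\kappa'\phi_1\phi_{n_i-1}$. The eigenvalue $y=\Lambda(\theta)$ exceeds every $\zeta$, and so it satisfies
\begin{equation}
M_uM_v=\sum_it_i^2+2\sum_{i<j}t_it_j\cosh(\theta_i-\theta_j).
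\label{char}
\end{equation}

Suppose that (\ref{symh}) holds with $h\neq0$, and let $y=y(s)$ be the common value of its two sides. Subtracting (\ref{char}) at $h+sK$ and at $h-sK$ gives
\begin{equation}
\sum_{i<j}t_it_j\,\sinh(h_i-h_j)\,\sinh\big(s(k_i-k_j)\big)=0 .
\label{odd}
\end{equation}
Rescale the current so that the largest of the ratios $|k_i-k_j|/(n_i+n_j)$ equals one. Then the numbers
\begin{equation}
c_{ij}=n_i+n_j-|k_i-k_j|
\end{equation}
are nonnegative and at least one of them vanishes. As $s\to\infty$ we have $y\to\infty$ by (\ref{growth}), and therefore $M_uM_v\sim y^2$ and $t_i\sim\alpha_iy^{1-n_i}$. By (\ref{char}), the largest of the quantities $y^{-n_i-n_j}e^{s|k_i-k_j|}$ stays between two positive constants. Hence so does $ye^{-s}$. Each term of (\ref{odd}) is thus either identically zero or of exact order $y^2e^{-sc_{ij}}$. There are two cases.

If two of the $c_{ij}$ vanish, relabel the paths so that $c_{13}=c_{23}=0$. The numbers $k_1-k_3$ and $k_2-k_3$ have the same sign, since otherwise $c_{12}<0$. Up to a sign and a common additive constant,
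\begin{equation}
(k_1,k_2,k_3)=(n_1,n_2,-n_3).
\label{I}
\end{equation}

If only one vanishes, we may take $c_{12}=0$, $k_1=n_1$ and $k_2=-n_2$. The corresponding term of (\ref{odd}) cannot be cancelled by the others, so $h_1=h_2$. We may then write $(h_1,h_2,h_3)=(0,0,\eta)$ with $\eta\ne0$, and (\ref{odd}) becomes
\begin{equation}
t_1\sinh\big(s(n_1-k_3)\big)=t_2\sinh\big(s(n_2+k_3)\big).
\label{odd2}
\end{equation}
The numbers $n_1-k_3$ and $n_2+k_3$ have the same sign and a positive sum, so both are positive. The two sides of (\ref{odd2}) are of exact order $e^{s(1-k_3)}$ and $e^{s(1+k_3)}$. Hence $k_3=0$, and
\begin{equation}
(k_1,k_2,k_3)=(n_1,-n_2,0).
\label{II}
\end{equation}

It remains to decide which candidates occur. The current (\ref{I}) always does. It is the current of (\ref{poisson}), with paths 1 and 2 oriented from $u$ to $v$ and path 3 from $v$ to $u$.

The current (\ref{II}) occurs if $n_1=n_2$. Give paths 1 and 2 the same weights and diagonal entries, so that $t_1=t_2$, and take $h=(0,0,\eta)$ with $\eta\neq0$. The matrix (\ref{schur}) at $h+sK$ is then even in $s$, so (\ref{symh}) holds. Rates are obtained from (\ref{doob}) with $A=2h+EK$, for any $E$.

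For $n_1\ne n_2$, we prove in appendix \ref{A} that (\ref{II}) requires $n_3<2\gcd(n_1,n_2)$, and in appendix \ref{B} that this inequality is sufficient. The classification is therefore as follows.

\begin{theorem}\label{t3}
Consider a network formed by three paths, with $n_1$, $n_2$ and $n_3$ edges, between two states. There are rates for which a given current is symmetric and non-entropic if and only if one of the following holds, up to a relabelling of the paths, a nonzero common factor and a common additive constant in the $k_i$:
\begin{itemize}
\item[(I)] $(k_1,k_2,k_3)=(n_1,n_2,-n_3)$;
\item[(II)] $(k_1,k_2,k_3)=(n_1,-n_2,0)$, and either $n_1=n_2$ or $n_3<2\gcd(n_1,n_2)$.
\end{itemize}
\end{theorem}

For example, with $(n_1,n_2)=(4,2)$ the current (II) can be symmetric and non-entropic when the third path has one, two or three edges, but not when it is longer.

When $n_1\neq n_2$, no two cycles have the same length and the same increment, either in (I) or in (II). By Proposition \ref{p1}, all these currents have a symmetric large deviation function and an asymmetric spectrum.

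Case (I) with $(n_1,n_2,n_3)=(2,1,N-2)$ has $N$ states and cycle increments $N$, $N-1$ and $1$. For any spanning tree, every integer relation between the two fundamental increments has a coefficient of absolute value at least $N-1$. This is the example announced after Theorem \ref{t1}.

\subsection{Example: the four-state system}

The network analysed in \cite{bc} has states $a,b,c,d$ and all edges except $(b,c)$. Its paths from $a$ to $d$ have 2, 2 and 1 edges. Let $K_1$ and $K_2$ be the increments of the cycles $(a,b,d,a)$ and $(a,c,d,a)$. By Theorem \ref{t3}, the currents that can be symmetric and non-entropic form exactly four lines,
\begin{equation}
K_2=K_1,\qquad K_2=-K_1,\qquad K_2=-3K_1,\qquad K_1=-3K_2 .
\end{equation}
The first two are the families $\alpha$ and $\beta$ of \cite{bc}. The last two are new. The remaining candidates of the form (\ref{II}), $K_1=3K_2$ and $K_2=3K_1$, are excluded by the arithmetic condition.

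An example on the last line is given by
\begin{equation}
\begin{aligned}
&w_{a\to b}=w_{b\to d}=w_{c\to a}=p,&\quad&w_{d\to a}=p\,\xi,&\quad&w_{d\to c}=p\,(1-\xi),\\
&w_{b\to a}=w_{d\to b}=w_{c\to d}=q,&&w_{a\to d}=q\,\xi',&&w_{a\to c}=q\,(1-\xi'),
\end{aligned}
\end{equation}
with $\xi\ne\xi'$ in $(0,1)$. Let $f=+1$ for the jumps in the first row and $f=-1$ for those in the second. The generating function is (\ref{poisson}), which is symmetric with $E=\ln(p/q)$. The cycle $(a,b,d,a)$ has increment $3$ and affinity $3E+\ln(\xi/\xi')$, so the current is not entropic. The three cycles have increments $3$, $-1$ and $4$, and no two of them are disjoint. Thus no increment vanishes and there is no degeneracy, for any spanning tree. The condition of \cite{bc}, which is necessary for a symmetric spectrum, is not necessary for a symmetric large deviation function.

\section{Conclusions}
\label{s7}

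We have characterized the symmetry of the large deviation function of a current with no assumption on the rest of the spectrum. The symmetry always extends to a family of integer-valued currents from a finite list, and the degeneracies of \cite{bc} are replaced by integer relations with coefficients at most linear in the number of states. For generic rates on a 2-connected network, the GCEM symmetry singles out the entropy among all currents. On 2-connected networks with three cycles we have found all the exceptional currents.

With three or more chords, Theorem \ref{t1} confines the exceptional currents to finitely many hyperplanes, but we have not determined which currents on these hyperplanes occur. Theorem \ref{t3} shows that the answer must involve arithmetic properties of the network. The best constant in (\ref{res}) and an explicit form of $\Pi_G$ also remain to be found.

\appendix

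\section{Necessity of the arithmetic condition}
\label{A}

Suppose that the current (\ref{II}) is symmetric, with $h=(0,0,\eta)$, $\eta\ne0$ and $n_1\neq n_2$. We may assume $n_1>n_2$. Let $g=\gcd(n_1,n_2)$, $m_i=n_i/g$ for $i=1,2$, and $X=\cosh(gs)$. We use the Chebyshev polynomials, defined by $\sT_m(\cosh\sigma)=\cosh m\sigma$ and $\sU_{m-1}(\cosh\sigma)=\sinh m\sigma/\sinh\sigma$. Equations (\ref{odd2}) and (\ref{char}) become
\begin{gather}
t_1\,\sU_{m_1-1}(X)=t_2\,\sU_{m_2-1}(X),\label{A1}\\
(\tau+t_3e^{\eta})(\tau+t_3e^{-\eta})=M_uM_v,\qquad\tau=t_1\sT_{m_1}(X)+t_2\sT_{m_2}(X).\label{A2}
\end{gather}
Invert $y(s)$ on an interval and regard $X$ as a function of $y$. By (\ref{A1}) this function is algebraic, and all its branches satisfy (\ref{A1}) and (\ref{A2}). We first show that it is a polynomial. Wherever $X\to\infty$, relation (\ref{A1}) gives
\begin{equation}
t_2/t_1\sim(2X)^{m_1-m_2},\qquad\tau\sim t_2\,(2X)^{m_2}.
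\label{A3}
\end{equation}

Suppose that a branch diverges at a finite point $y_0$. Since $t_1$ is bounded away from zero near $y_0$, (\ref{A3}) shows that $t_2$ has a pole there and that $(y-y_0)\tau\to\infty$. This contradicts (\ref{A2}), because $t_3$, $M_u$ and $M_v$ have at most simple poles. So $X$ has no finite poles.

Now let $y\to+\infty$. By (\ref{A2}), $\tau^2\sim y^2$ on every branch. The $t_i$ are bounded, so every branch diverges. For two branches $X$ and $\tilde X$, (\ref{A3}) shows that $\tilde X/X$ tends to a number $\epsilon$ with $\epsilon^{m_1-m_2}=\epsilon^{2m_2}=1$. As $m_1$ and $m_2$ are coprime, $\epsilon=\pm1$, and $\epsilon=-1$ requires both to be odd. In either case the function $\rho=\sU_{m_1-1}/\sU_{m_2-1}$ satisfies $\rho(\epsilon\tilde X)=\rho(\tilde X)=\rho(X)$.

Near infinity we can write $\rho=\varphi^{m_1-m_2}$, where $\varphi(X)=2X+O(1/X)$ is injective. The ratio $\varphi(\epsilon\tilde X)/\varphi(X)$ is an $(m_1-m_2)$-th root of unity that tends to one, so $\tilde X=\epsilon X$. If $\epsilon=-1$, then $\tau$ has opposite values on the two branches, and (\ref{A2}) gives $\tau t_3\cosh\eta=0$, which is false. Hence there is only one branch. It follows that $X=\Delta(y)$ is a real polynomial. It has degree $g$ by (\ref{A3}), and its leading coefficient is positive because $\Delta(y(s))=\cosh(gs)$.

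The polynomials $\sU_{m_1-1}$ and $\sU_{m_2-1}$ have no common zero. Therefore (\ref{A1}) implies
\begin{equation}
\frac1{t_i}=\sU_{m_i-1}(\Delta)\,D_0\quad(i=1,2),\qquad
\tau=\frac{\Phi(\Delta)}{D_0},\qquad
\Phi=\frac{\sT_{m_1}}{\sU_{m_1-1}}+\frac{\sT_{m_2}}{\sU_{m_2-1}},
\label{A4}
\end{equation}
where $D_0$ is a real polynomial of degree $g-1$ with positive leading coefficient. The zeros of $\sT_m$ and $\sU_{m-1}$ interlace, so $\Phi(X)$ equals $2X$ plus simple real poles with negative residues. In particular $\Phi'>0$ on the real axis away from the poles.

We now count sign changes of $R=\Delta'D_0$, a polynomial of degree $2g-2$. By (\ref{M}), $M_u$ has a pole at every zero of $D_1D_2D_3$, and it increases from $-\infty$ to $+\infty$ on each of the intervals into which these points divide the real axis. Each pole $\zeta$ thus lies in an interval $I_\zeta=(y_-,y_+)$ between two consecutive zeros of $M_u$, and these intervals are disjoint. We claim that for every zero $\zeta$ of $D_3$ there is a point $y\in I_\zeta$ with
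\begin{equation}
r_3(\zeta)\,R(y)\le0 .
\label{A5}
\end{equation}
There are three possibilities.
\begin{itemize}
\item If $D_0(\zeta)=0$, take $y=\zeta$.

\item Suppose that $D_0(\zeta)\ne0$ and $D_i(\zeta)=0$ for $i=1$ or $i=2$. Then $\sU_{m_i-1}(\Delta(\zeta))=0$, this happens for only one $i$, and $\sT_{m_i}(\Delta(\zeta))=\pm1$. The residue of $\tau$ at $\zeta$ is therefore $r=\pm r_i$. Comparing the double poles in (\ref{A2}) gives
\[
r^2+2rr_3\cosh\eta+r_3^2=(\mu_i+\mu_3)\Big(\frac{r_i^2}{\mu_i}+\frac{r_3^2}{\mu_3}\Big)>r_i^2+r_3^2 ,
\]
so $rr_3>0$. The zero of $D_i$ is simple, so $\Delta'(\zeta)\neq0$. By (\ref{A4}), $r$ is a residue of $\Phi$ divided by $R(\zeta)$, and hence $rR(\zeta)<0$. Again $y=\zeta$ satisfies (\ref{A5}).

\item Suppose that $D_1(\zeta)D_2(\zeta)\ne0$. On $[y_-,y_+]$ the function $\Phi(\Delta)$ is then regular and $D_0$ has a constant sign. At each endpoint (\ref{A2}) forces $\tau=-t_3e^{\eta}$ or $\tau=-t_3e^{-\eta}$. Since $r_3t_3$ is negative at $y_-$ and positive at $y_+$, we get $r_3\tau(y_-)>0>r_3\tau(y_+)$. So $r_3\,\mathrm{sgn}(D_0)\,\Phi(\Delta)$ has a negative derivative at some point of $I_\zeta$. As $\Phi'>0$, this point satisfies (\ref{A5}).
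\end{itemize}

Order the zeros of $D_3$ as $\zeta_1>\dots>\zeta_{n_3-1}$. The sign of $r_3(\zeta_j)$ is $(-1)^{j-1}$. By (\ref{A5}) there are points $y_1>\dots>y_{n_3-1}$ with $(-1)^jR(y_j)\ge0$. Add a larger point $y_0$ with $R(y_0)>0$. The divided difference
\begin{equation}
\sum_{j=0}^{n_3-1}\frac{R(y_j)}{\prod_{k\ne j}(y_j-y_k)}
\end{equation}
is then strictly positive, whereas it vanishes for polynomials of degree less than $n_3-1$. Hence $n_3-1\le2g-2$, that is, $n_3<2g$.

\section{Sufficiency of the arithmetic condition}
\label{B}

Assume $n_3<2g$ and fix $\eta\neq0$. We use the inverse spectral theorem for Jacobi matrices \cite{dbg}: given distinct real numbers and positive weights adding up to one, there is a Jacobi matrix with these eigenvalues whose normalized eigenvectors have these weights as squared first components. For each path we may therefore prescribe the simple real zeros of $D_i$ and the positive numbers $\mu_i(\zeta)$. The weight of the first edge fixes the sum of the $\mu_i(\zeta)$, and the weight of the last edge can be used to give $\alpha_i$ any positive value.

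Take $\Delta=2\sT_g$ and $D_0=2\Delta'/g$, and define $t_1$, $t_2$ and $\tau$ by (\ref{A4}). The polynomial $\Delta$ takes each value in $(-1,1)$ at $g$ distinct real points. At its $g-1$ critical points it satisfies $|\Delta|=2$ and $\Delta\Delta''<0$. So $1/t_i$ has $n_i-1$ simple real zeros, as required, and $\tau=y+O(1)$ at infinity.

Choose $\zeta_1>\dots>\zeta_{n_3-1}$ so that the points with odd index are zeros of $D_0$, while those with even index are not zeros of $D_1D_2$. This is possible because there are at most $g-1$ odd indices. Let $t_3=\varepsilon/\prod_j(y-\zeta_j)$ with $\varepsilon>0$ small. We shall choose the remaining parameters so that
\begin{equation}
M_u=\tau+t_3e^{\eta},\qquad M_v=\tau+t_3e^{-\eta}.
\label{B1}
\end{equation}
The constant terms are matched by $V_u$ and $V_v$. Let $r$ be the residue of $\tau$ at a given pole. By (\ref{M}), we need positive numbers $\mu_i$ with
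\begin{equation}
\sum_i\mu_i=-r-r_3e^{\eta},\qquad\sum_i\frac{r_i^2}{\mu_i}=-r-r_3e^{-\eta},
\label{B2}
\end{equation}
where the sums run over the paths that have this pole, and absent residues are zero. There are three kinds of poles.
\begin{itemize}
\item At a zero of $\sU_{m_i-1}(\Delta)$ only path $i$ contributes. Here $r=\pm r_i$, and $r<0$ because $\Delta'D_0>0$. Take $\mu_i=|r_i|$.

\item At $\zeta_j$ with $j$ even only path 3 contributes, with $r=0$ and $r_3<0$. Take $\mu_3=|r_3|e^\eta$.

\item At a zero of $D_0$ paths 1 and 2 contribute, and possibly path 3. Here $r=r_1\sT_{m_1}(\Delta)+r_2\sT_{m_2}(\Delta)$. Both terms have the sign of $\Delta\Delta''$, which is negative, and $|\sT_m(\pm2)|\ge2$. Hence $-r\ge2(|r_1|+|r_2|)$. For small $\varepsilon$ the right-hand sides $S_+$ and $S_-$ of (\ref{B2}) are therefore positive, with $S_+S_->(\sum_i|r_i|)^2$. At least two paths contribute, so on the set of positive $\mu_i$ with sum $S_+$ the function $\sum_ir_i^2/\mu_i$ takes every value from $(\sum_i|r_i|)^2/S_+$ upwards. In particular it takes the value $S_-$.
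\end{itemize}

This establishes (\ref{B1}). For large $|s|$ let $y$ be the largest solution of $\Delta(y)=\cosh(gs)$, and let $\theta=h+sK=(n_1s,-n_2s,\eta)$. Relation (\ref{A1}) holds by construction, so $\sum_it_ie^{\pm\theta_i}=\tau+t_3e^{\pm\eta}$. By (\ref{B1}) the matrix (\ref{schur}) annihilates the vector $(1,1)$. Since $y$ exceeds every $\zeta$, the resolvents of the Jacobi matrices have positive entries, and this vector extends to a positive eigenvector of $H(\theta)$. Thus $\Lambda(h+sK)=y$, which is even in $s$. By analyticity (\ref{symh}) holds for all $s$. Finally, (\ref{doob}) with $A=2h+EK$ gives rates for which the current (\ref{II}) is symmetric with any prescribed factor $E$. It is non-entropic because $h\ne0$.

\end{document}
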